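\documentclass[openany]{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\svec}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cyl}{cyl}
\renewcommand{\labelenumi}{(\roman{enumi})}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\frontmatter
\title{Elementariness in Kreck's even-dimensional $l$-monoids and the computation of $l_{2q}(\bZ)$}
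\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Kreck's surgery theory a $(2q+2)$-dimensional cobordism of normal smoothings has an obstruction in a monoid $l_{2q+2}(\Lambda)$, and surgery succeeds precisely when this obstruction is \emph{elementary}. Sixt proved that an element is elementary if and only if some member of a family of quadratic signatures in $L_{2q+2}(\Lambda)$ is zero. The family runs over all representatives of the element, their flip-isomorphisms rel$\partial$ and certain homotopies.

We replace this family by a single coset, which can be computed from any representative and any solution of a short system of conditions on its matrices. The possible indeterminacies fill exactly the kernel of $L_{2q+2}(\Lambda)\to LAsy^0(\Lambda)$. We then compute $l_{2q+2}(\bZ)$ for both parities of $q$, with no non-degeneracy assumption. We characterize its elementary elements by a signature or Arf invariant and a splitting of a finitely generated abelian group, and we show that elementariness over $\bZ$ is decidable.
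\end{abstract}

\maketitle
\tableofcontents
\mainmatter

\chapter*{Introduction}

{\bf Manifolds are smooth and compact. Whitehead torsion is disregarded, so the geometric statements concern $h$-cobordisms.}

Kreck's modified surgery \cite{Kreck99} needs less homotopy theory than Wall's theory \cite{Wall99}, but its obstructions lie in monoids instead of groups. This paper is about two algebraic questions raised by the even-dimensional monoids. How does one recognize an {\bf elementary} element? And what is the monoid in the simply-connected case?

\section{Kreck's Obstruction and Earlier Work}

Let $(W,M_0,M_1)\to B$ be a $(2q+2)$-dimensional cobordism of normal $(q-1)$-smoothings with $q\ge2$. Its obstruction is represented by a {\bf preformation}
\[ z=(F\xleftarrow{\gamma}G\xrightarrow{\mu}F^*,\theta) \]
over $\Lambda=\bZ[\pi_1(B)]$, where $\theta$ is a quadratic refinement of $\lambda=\gamma^*\mu$. By \cite[Theorem 3]{Kreck99}, $W$ is cobordant rel$\partial$ to an $h$-cobordism if and only if the class of $z$ is elementary. Replacing $G$ by a finitely generated (f.g.) free module which maps onto it does not affect this condition \cite[Corollary 1.4.6]{Sixt04}, and gives an element $[z]\in l_{2q+2}(\Lambda)$. (In dimensions $6$ and $14$ Kreck also uses a variant of the monoid, which we do not treat.)

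The strongest general results we know are due to Sixt \cite{Sixt04,Sixt07}. He showed that an elementary element has {\bf flip-isomorphisms} and that their {\bf asymmetric signatures} vanish in $LAsy^0(\Lambda)$. His main criterion \cite[Theorem 5.4.1]{Sixt04} says that $[z]$ is elementary if and only if a {\bf quadratic signature} vanishes for some representative, some flip-isomorphism rel$\partial$ and some choice of homotopies. Over $\bZ$ with $q$ odd the asymmetric signature may be used instead, but a flip-isomorphism rel$\partial$ still has to be found \cite[Corollary 5.5.3]{Sixt04}. He points to the dependence on choices as the drawback of this criterion, and records the computation of $l_{2q+2}(\bZ)$ as open.

Crowley and Sixt \cite{CS11} later described the odd-dimensional monoids by exact sequences, and that theory has been developed in \cite{CCPS,Nagy}. In the even-dimensional case, applications have relied on arguments adapted to the manifolds at hand, see e.g. \cite[Proposition 13]{Kreck99} and \cite{Kreck18,Xu,Goh}. We are not aware of an earlier computation of $l_{2q+2}(\bZ)$ or of an effective test for elementariness in it.

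\section{The Strategy}

If $W$ is an $h$-cobordism, then $\partial W$ retracts up to homotopy onto $M_1$. The algebraic model for $M_1\subset\partial W$ is the chain map $(1,\gamma^*)$ from the two-term complex $\mu$ to the two-term complex $\lambda$. A {\bf retraction} $t$ of $z$ is a left homotopy inverse of this map which is compatible with $\theta$ and with the other end of the cobordism (Definition \ref{retdef}). It determines a non-singular quadratic form, whose class we call $\omega(z,t)\in L_{2q+2}(\Lambda)$.

The idea of closing up $W$ with an algebraic $h$-cobordism is Sixt's. Retractions have two advantages. They descend from a stabilization of $z$ to $z$ itself, with control of the signature. Over $\bZ$ they can also be built from homomorphisms between cokernels.

\section{The Results}

Let $\Lambda$ be a weakly finite ring with involution. The group $L_{2q+2}(\Lambda)$ acts on $l_{2q+2}(\Lambda)$ by direct sum. Write $I(z)$ for the stabilizer of $[z]$.

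\begin{thm*}[See Theorem \ref{mainthm}]
Let $z$ be any preformation. The signatures $\omega(z,t)$ of the retractions of $z$ are exactly the elements $x$ for which $[z]-x$ is elementary. If there are any, they form one coset $\omega(z)\in L_{2q+2}(\Lambda)/I(z)$. Hence $[z]$ is elementary if and only if $z$ has a retraction and $\omega(z)=0$.
\end{thm*}

\begin{thm*}[See Theorem \ref{asythm}]
The union of the groups $I(z)$ is the kernel of $L_{2q+2}(\Lambda)\to LAsy^0(\Lambda)$. The union over the elementary $z$ alone is the same.
\end{thm*}

This gives a converse to Sixt's vanishing theorem. If $z$ has a retraction, its asymmetric signature is zero exactly when $[z]$ becomes elementary after adding an elementary element (Corollary \ref{asycor}).

For a general ring we neither decide the existence of retractions nor compute the individual groups $I(z)$. Over $\bZ$ we do both.

\subsection*{The Integers}

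Put $A=\coker\lambda$ and let $TA$ be its torsion subgroup. The {\bf linking diagram} $D(z)$ consists of the maps $\coker\mu\to A\to\coker\mu^*$, the linking pairings on the torsion subgroups and a quadratic datum $\nu$. For $q$ odd, $\nu$ is a quadratic form on $TA$ and $s(z)$ denotes the signature of $\lambda$. For $q$ even, $\nu$ is an element of $A/2A$, and $s(z)$ is the Arf invariant of $\theta$ if $\nu=0$ and is zero otherwise.

\begin{thm*}[See Theorem \ref{classthm}]
The pair $(D(z),s(z))$ is a complete invariant of $[z]\in l_{2q+2}(\bZ)$. Every abstract linking diagram occurs. The only relations between $D$ and $s$ are Milgram's formula for $q$ odd, and $s=0$ for $q$ even and $\nu\ne0$.
\end{thm*}

\begin{thm*}[See Theorem \ref{elemthm} and Corollary \ref{deccor}]
An element $[z]\in l_{2q+2}(\bZ)$ is elementary if and only if $s(z)=0$, the groups $\coker\gamma$ and $\coker\mu$ inject into $A$, and their images have a common isotropic complement. These conditions can be checked by an algorithm.
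\end{thm*}

By Kreck's theorem this decides, from the obstruction preformation, whether a simply-connected $W$ is cobordant rel$\partial$ to an $h$-cobordism. The test includes a determinant condition which asymmetric signatures cannot see (Example \ref{detex}).

\section{The Contents}

{\bf Chapter \ref{prefchap}} fixes notation and provides two tools for working with preformations. {\bf Chapter \ref{retchap}} introduces retractions and their signatures. The indeterminacy is studied in {\bf Chapter \ref{asychap}}, and {\bf Chapter \ref{intchap}} treats the integers.

\chapter{Preformations}\label{prefchap}

{\bf From now on $\Lambda\neq0$ is a weakly finite ring with involution, $\epsilon=(-1)^q$ and $\eta=-\epsilon$.}

{\bf Section \ref{formsec}} recalls the definitions. {\bf Section \ref{cylsec}} shows that an orbit of $L_{2q+2}(\Lambda)$ contains at most one elementary element. {\bf Section \ref{compsec}} gives a way of proving that two elements lie in the same orbit.

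\section{Forms and Preformations}\label{formsec}

The modules underlying forms, lagrangians and preformations are f.g. and stably free. They become free after adding hyperbolic forms, so this convention changes neither the monoid of \cite{Sixt04} nor its elementary elements. Weak finiteness means that $\Lambda^n\cong\Lambda^n\oplus M$ forces $M=0$. Thus ranks are defined, and a stably free module of rank zero is zero.

For $\psi\colon M\to M^*$ put $\psi^+=\psi+\eta\psi^*$. We write $\psi\equiv\psi'$ if $\psi-\psi'=\kappa-\eta\kappa^*$ for some $\kappa$. In particular $\psi\equiv\eta\psi^*$ and $\psi^+\equiv2\psi$. A {\bf form} is a pair $(M,\psi)$ with $\psi$ taken up to $\equiv$. It is {\bf non-singular} if $\psi^+$ is invertible. A {\bf lagrangian} of a non-singular form is a direct summand of half rank on which $\psi\equiv0$. A non-singular form with a lagrangian $L$ is isomorphic to the {\bf hyperbolic form} $H(L)=\left(L\oplus L^*,\svec{0&1\\0&0}\right)$ \cite[Proposition 2.2]{Ran80}. Non-singular forms modulo hyperbolic ones make up $L_{2q+2}(\Lambda)$.

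\begin{defi}[{\cite[Chapter 1]{Sixt04}}]\hfill
\begin{enumerate}
\item A {\bf preformation} $z=(F\xleftarrow{\gamma}G\xrightarrow{\mu}F^*,\theta)$ consists of a form $(G,\theta)$ and two maps with $\gamma^*\mu=\theta^+$. We always write $\lambda=\gamma^*\mu=\eta\mu^*\gamma$.
\item An {\bf isomorphism} $z\cong z'$ consists of an isomorphism $\alpha\colon F\to F'$ and an isometry $\beta\colon G\to G'$ with $\alpha\gamma=\gamma'\beta$ and $\alpha^{-*}\mu=\mu'\beta$.
\item The {\bf boundary} of a form $v=(M,\psi)$ is $\partial v=(M\xleftarrow{1}M\xrightarrow{\psi^+}M^*,\psi)$.
\item The monoid $l_{2q+2}(\Lambda)$ consists of the preformations up to isomorphism and addition of boundaries of hyperbolic forms.
\item A preformation is {\bf elementary} if it has an {\bf $h$-lagrangian}, i.e. a map $j\colon U\to G$ with $j^*\theta j\equiv0$ for which
\begin{equation}\label{hlag}
0\longrightarrow U\xrightarrow{\gamma j}F\xrightarrow{j^*\mu^*}U^*\longrightarrow0
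\end{equation}
is exact. A class is elementary if it has an elementary representative.
\end{enumerate}
\end{defi}

In \cite{Sixt04} these are the regular $\epsilon$-quadratic split preformations and their strong isomorphisms. If $K$ represents $x\in L_{2q+2}(\Lambda)$ we write $[z]+x=[z\oplus\partial K]$, and we put
\[ I(z)=\{x\in L_{2q+2}(\Lambda): [z]+x=[z]\}. \]

\begin{lem}\label{splitlem}
If $\theta$ is non-singular on $K\subset G$, then $z\cong z_1\oplus\partial K$, where the decomposition of $G$ is $K^\perp\oplus K$.
\end{lem}
\begin{proof}
Let $i\colon K\to G$ be the inclusion. Since $(\mu i)^*\gamma i$ is invertible, $G=K^\perp\oplus K$ and $F=F_1\oplus\gamma K$ with $F_1=\ker(\mu i)^*$ and $\gamma K\cong K$. Moreover $\gamma K^\perp\subset F_1$, the functionals in $\mu K$ vanish on $F_1$, and those in $\mu K^\perp$ vanish on $\gamma K$.
\end{proof}

\section{Cylinders}\label{cylsec}

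\begin{defi}
The {\bf cylinder} of a preformation $z$ is
\[ \cyl(z)=\Big(F^*\oplus F\xleftarrow{\svec{1&0\\0&\gamma}}F^*\oplus G\xrightarrow{\svec{0&\eta\gamma\\1&\mu}}F\oplus F^*,\ \svec{0&\eta\gamma\\0&\theta}\Big). \]
It is elementary, with $h$-lagrangian $F^*$.
\end{defi}

These matrices are Sixt's normal form for elementary preformations \cite[Proposition 1.4.2]{Sixt04}. The next proposition has an odd-dimensional counterpart in \cite[Corollary 5.3]{CS11}.

\begin{prop}\label{cylprop}
The cylinder defines an endomorphism of $l_{2q+2}(\Lambda)$ which is constant on the orbits of $L_{2q+2}(\Lambda)$ and fixes every elementary element. So each orbit contains at most one elementary element.
\end{prop}
\begin{proof}
The construction respects sums and isomorphisms. If $K$ is non-singular, $\cyl(\partial K)$ is the boundary of a non-singular form with lagrangian $K^*$. This proves everything except the claim on fixed points.

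Let $j\colon U\to G$ be an $h$-lagrangian of $z$. Split \eqref{hlag}, so that $F=U\oplus U^*$, $\gamma j=\svec{1\\0}$ and $\mu j=\svec{0\\1}$. Let $R$ be the kernel of the first component of $\gamma$. Then $G=U\oplus R$ and $\gamma=\svec{1&0\\0&\sigma}$. The symmetry of $\lambda$ gives $\mu=\svec{0&\eta\sigma\\1&\tau}$, and $\theta\equiv\svec{0&\eta\sigma\\0&\theta'}$.

Use coordinates $(\xi,u',u,r)$ on $F^*\oplus G=U^*\oplus U\oplus U\oplus R$. The two maps of $\cyl(z)$ send this element to
\[ (\xi,u',u,\sigma r)\qquad\text{and}\qquad(\eta u,\ \eta\sigma r,\ \xi+\eta\sigma r,\ u'+u+\tau r). \]
Replace the coordinate $u'$ by $u''=u'+u$ on both $F^*\oplus G$ and $F^*\oplus F$, and use the dual coordinates on $F\oplus F^*$. The images become
\[ (\xi,u'',u,\sigma r)\qquad\text{and}\qquad(\eta u,\ \eta\sigma r,\ \xi,\ u''+\tau r). \]
The form becomes the sum of $\theta$ in the variables $(u'',r)$ and a hyperbolic form in $(\xi,u)$. Thus $\cyl(z)\cong z\oplus\partial H(U)$.
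\end{proof}

\section{Comparing Preformations}\label{compsec}

We regard a homomorphism $d\colon C_1\to C_0$ as a chain complex, and write chain maps as pairs $(f_1,f_0)\colon d\to d'$.

\begin{lem}\label{complem}
Let $z,z'$ be preformations and $N=(N,\psi)$ a non-singular form. Let $f\colon G\to G'$, $g\colon G'\to G$, $h\colon F^*\to F'^*$ and $k\colon G^*\to N$ be maps, and put $\chi=k^*\psi k$. Assume that
\[ h\mu=\mu'f,\quad \gamma'^*h=g^*\gamma^*,\quad 1-gf=\eta\chi^+\lambda,\quad \theta\equiv f^*\theta'f+\lambda^*\chi\lambda, \]
and that $(f,h)\colon\mu\to\mu'$ and $(f,g^*)\colon\lambda\to\lambda'$ are chain equivalences. Then the kernel $K$ of $p=(g\ \ \eta k^*\psi^+)\colon G'\oplus N\to G$ is non-singular, and $z'\oplus\partial N\cong z\oplus\partial K$.
\end{lem}
\begin{proof}
Put $z''=z'\oplus\partial N$, $i=\svec{f\\k\lambda}$ and $h''=\svec{h\\\psi^+k\gamma^*}$. The assumptions give
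\[ h''\mu=\mu''i,\qquad \gamma''^*h''=p^*\gamma^*,\qquad pi=1,\qquad i^*\theta''i\equiv\theta . \]
In particular $\lambda''i=p^*\lambda$, so $G''=iG\oplus K$ is an orthogonal sum. Since $\psi^+$ is invertible, $(i,h'')\colon\mu\to\mu''$ and $(i,p^*)\colon\lambda\to\lambda''$ are chain equivalences. The second is the inclusion of the first summand of $\lambda''=\lambda\oplus\lambda''|K$. Hence $K$ is non-singular.

Lemma \ref{splitlem} gives $z''\cong z_1\oplus\partial K$, and we identify $G_1$ with $G$ by $i$. Let $h_1\colon F^*\to F_1^*$ be $h''$ followed by the projection. Then $h_1\mu=\mu_1$ and $\gamma_1^*h_1=\gamma^*$, and $(1,h_1)\colon\mu\to\mu_1$ is a chain equivalence. By the five lemma $h_1$ is invertible. So $(h_1^{-*},1)$ is an isomorphism $z\cong z_1$.
\end{proof}

\chapter{Quadratic Signatures of Retractions}\label{retchap}

{\bf In this chapter $z=(F\xleftarrow{\gamma}G\xrightarrow{\mu}F^*,\theta)$ is an arbitrary preformation.}

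In {\bf Section \ref{retsec}} we attach a non-singular form to a retraction. In {\bf Section \ref{sigsec}} we determine which Witt classes arise in this way.

\section{Retractions}\label{retsec}

\begin{defi}\label{retdef}
A {\bf retraction} $t=(a,b,\chi)$ of $z$ consists of maps $a\colon F\to G$, $b\colon F^*\to G$ and $\chi\colon G^*\to G$ such that, with $c=1-b\mu$,
\begin{itemize}
\item[(R1)] $\gamma a+b^*\mu^*=1_F$,
\item[(R2)] $ca=\chi^+\mu^*$ and $a^*\theta a\equiv\mu\chi\mu^*$,
\item[(R3)] every $y\in F$ with $a^*\mu^*y\in\im\mu$ lies in $\im\gamma$.
\end{itemize}
\end{defi}

Condition (R1) is an instance of Roth's equation for the splitting of a block triangular matrix \cite{Roth}. It implies
\begin{equation}\label{chain}
\mu c=a^*\lambda,\qquad \lambda a=\eta c^*\mu^* .
\end{equation}
So $(c,a^*)\colon\lambda\to\mu$ is a chain map, and it is a left homotopy inverse of $(1,\gamma^*)$. Condition (R3) says that $a^*\mu^*$ induces an injection $\coker\gamma\to\coker\mu$. Put
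\[ \iota=\mat{a\\\mu^*}\colon F\to G\oplus G^*,\qquad \Psi=\mat{\theta&0\\-c&\chi}\colon G\oplus G^*\to G^*\oplus G. \]

\begin{lem}
The map $\iota$ is split injective, and $\Psi$ induces a non-singular form on $K_t=\coker\iota$.
\end{lem}
\begin{proof}
By (R1), $(\gamma\ \ b^*)$ is a left inverse of $\iota$. We have $\Psi^+=\svec{\lambda&-\eta c^*\\-c&\chi^+}$, so $\Psi^+\iota=0$ by \eqref{chain} and (R2). Also
\[ \iota^*\Psi\iota=a^*\theta a-\mu\chi^+\mu^*+\mu\chi\mu^*\equiv0. \]
Hence $\Psi$ descends to $K_t$. For reasons of rank it remains to show that $\Psi^+$ maps onto $K_t^*=\{(\xi,g):a^*\xi+\mu g=0\}$.

Take $(\xi,g)\in K_t^*$. Adding $\Psi^+(0,\eta\xi)$ turns the first coordinate into $\mu^*y$ with $y=b^*\xi$. The new element still lies in $K_t^*$, so $y\in\im\gamma$ by (R3), and $\mu^*y\in\im\lambda$. Subtracting an element of $\Psi^+(G\oplus0)$ leaves $(0,g')$ with $\mu g'=0$. This is $\Psi^+(-g',0)$.
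\end{proof}

\begin{defi}
The {\bf signature} of $t$ is $\omega(z,t)=[K_t]\in L_{2q+2}(\Lambda)$.
\end{defi}

\section{Signatures and Elementariness}\label{sigsec}

\begin{thm}\label{mainthm}
We have
\[ \{\omega(z,t): t\text{ a retraction of }z\}=\{x\in L_{2q+2}(\Lambda):[z]-x\text{ is elementary}\}. \]
This set is either empty or a single coset $\omega(z)\in L_{2q+2}(\Lambda)/I(z)$. In particular the existence of a retraction and the coset $\omega(z)$ depend only on $[z]$, and $[z]$ is elementary if and only if $z$ has a retraction and $\omega(z)=0$.
\end{thm}

The two inclusions are the subject of the next two propositions.

\begin{prop}\label{forwardprop}
If $t$ is a retraction of $z$, then $z\oplus\partial H(G)\cong z_1\oplus\partial K_t$ with $z_1$ elementary.
\end{prop}
\begin{proof}
The form $N=\left(G^*\oplus G,\svec{-\chi&1\\0&0}\right)$ is isomorphic to $H(G)$. Put $\tilde z=z\oplus\partial N$ and
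\[ w=\mat{1&0\\0&1\\-c&\chi^+}\colon G\oplus G^*\longrightarrow\tilde G=G\oplus G^*\oplus G . \]
Then $w^*\tilde\theta w=\svec{\theta&0\\-c&\chi^+-\chi}\equiv\Psi$. So $w$ maps a complement of $\iota F$ onto a submodule $K$ which is isometric to $K_t$. By Lemma \ref{splitlem}, $\tilde z\cong z_1\oplus\partial K$.

The map $j=w\iota=(a,\mu^*,0)$ takes values in $G_1=K^\perp$ and satisfies $j^*\tilde\theta j\equiv0$. Furthermore
\[ \tilde\gamma j=(\gamma a,\mu^*,0),\qquad \tilde\mu j=(\mu a,-\chi^+\mu^*,\eta\mu^*). \]
Both maps are split injective, because (R1) and (R2) give
\[ 1=\gamma a+b^*\mu^*=\gamma b\,\mu a+(\gamma\chi^++b^*)\mu^* . \]
Hence the complex $0\to F\xrightarrow{\gamma_1j}F_1\xrightarrow{j^*\mu_1^*}F^*\to0$ has homology only in the middle, where it is stably free. Since
\[ \rk F_1=(\rk F+2\rk G)-(2\rk G-\rk F)=2\rk F, \]
this homology vanishes. So $j$ is an $h$-lagrangian of $z_1$.
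\end{proof}

\begin{prop}\label{backprop}
If $N=(N,\psi)$ is non-singular and $z\oplus\partial N$ is elementary, then $z$ has a retraction $t$ with $\omega(z,t)=-[N]$.
\end{prop}
\begin{proof}
Let $\phi=\psi^+$ and let $\svec{j_1\\j_2}\colon U\to G\oplus N$ be an $h$-lagrangian. The maps in its exact sequence are $J=\svec{\gamma j_1\\j_2}$ and $P=(j_1^*\mu^*\ \ j_2^*\phi^*)$. Choose
\[ r=(r_1\ \ r_2)\colon F\oplus N\to U,\qquad s=(s_1\ \ s_2)\colon F^*\oplus N^*\to U \]
with $rJ=1$, $Ps^*=1$ and $Jr+s^*P=1$. Define
\[ a=j_1r_1,\qquad b=j_1s_1,\qquad k=s_2^*j_1^*,\qquad \chi=-k^*\psi k . \]
The first column of $Jr+s^*P=1$ consists of (R1) and the equation $j_2r_1=-k\mu^*$. The dual of $Ps^*=1$ is $s_1\mu j_1+s_2\phi j_2=1$, which gives $cj_1=k^*\phi j_2$. Therefore
\[ ca=k^*\phi j_2r_1=\chi^+\mu^*,\qquad a^*\theta a\equiv-r_1^*j_2^*\psi j_2r_1=\mu\chi\mu^* . \]
This is (R2).

For (R3), suppose $r_1^*j_1^*\mu^*y=\mu g$. Apply $J^*r^*=1$ to $j_1^*\mu^*y$. Since $\phi^*$ is onto, we obtain $j_1^*\mu^*y=j_1^*\lambda g+j_2^*\phi^*n$ for some $n\in N$. Thus $(y-\eta\gamma g,-n)\in\ker P=\im J$, and $y\in\im\gamma$. So $t=(a,b,\chi)$ is a retraction.

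To find its signature consider the split injection
\[ m=\mat{j_1&0\\0&1\\j_2&k}\colon U\oplus G^*\longrightarrow G\oplus G^*\oplus N . \]
It satisfies
\[ m^*(\Psi\oplus\psi)m\equiv\mat{j_1^*\theta j_1+j_2^*\psi j_2&0\\k^*\phi j_2-cj_1&\chi+k^*\psi k}\equiv0,\qquad m\mat{r_1\\\mu^*}=\mat{\iota\\0}. \]
So $\im m/\iota F$ is a direct summand of $K_t\oplus N$ on which the form vanishes. Its rank is $\rk U+\rk G-\rk F$. This is half the rank of $K_t\oplus N$, because $2\rk U=\rk F+\rk N$. Hence $K_t\oplus N$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Proposition \ref{forwardprop}, $[z]-\omega(z,t)$ is elementary. Conversely, if $[z]-x$ is elementary, then $z\oplus\partial N$ is elementary for some representative $N$ of $-x$, and Proposition \ref{backprop} applies. By Proposition \ref{cylprop} the orbit of $[z]$ has at most one elementary element, so the set is empty or a coset of $I(z)$.
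\end{proof}

\chapter{The Indeterminacy and Asymmetric Forms}\label{asychap}

{\bf Lagrangians of asymmetric forms are stably free, like all other lagrangians in this paper.}

{\bf Section \ref{stabsec}} identifies the elements which lie in some $I(z)$. {\bf Section \ref{asysigsec}} draws the consequences for asymmetric signatures. The geometric model is the theory of twisted doubles and open books of Winkelnkemper \cite{Win73} and Quinn \cite{Quinn79}. Ranicki's chain complex version \cite[Chapter 30]{Ran98} describes the kernel of $L_{2q+2}(\Lambda)\to LAsy^0(\Lambda)$ by mapping tori. We need a description by singular forms, and prove it directly.

\section{The Stabilizers}\label{stabsec}

An {\bf asymmetric form} is an isomorphism $\rho\colon M\to M^*$. A lagrangian is a split injection $m\colon L\to M$ of half rank with $m^*\rho m=0$. Equivalently, $0\to L\xrightarrow{\rho m}M^*\xrightarrow{m^*}L^*\to0$ is exact. Asymmetric forms with a lagrangian are {\bf metabolic}, and $LAsy^0(\Lambda)$ is the group of asymmetric forms modulo the metabolic ones. The map $L_{2q+2}(\Lambda)\to LAsy^0(\Lambda)$ sends $(K,\psi)$ to $(K,\psi^+)$.

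\begin{thm}\label{asythm}
For $x\in L_{2q+2}(\Lambda)$ the following are equivalent.
\begin{enumerate}
\item The image of $x$ in $LAsy^0(\Lambda)$ is zero.
\item There are a representative $N$ of $x$, a hyperbolic form $H$ and a possibly singular form $u$ with $u\oplus N\cong u\oplus H$.
\item $x\in I(z)$ for some elementary preformation $z$.
\item $x\in I(z)$ for some preformation $z$.
\end{enumerate}
\end{thm}

We begin with two standard facts on singular forms. For the first, compare the glueing of forms in \cite[Section 4]{CS11}.

\begin{lem}\label{singlem}\hfill
\begin{enumerate}
\item If $W$ is a stably free direct summand of a non-singular form $N$, then $(-W)\oplus N\cong W^\perp\oplus H(W)$.
\item If $\delta^+=0$, then $(M,\theta+\delta)\oplus(M,\delta)\cong(M,\theta)\oplus(M,\delta)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\Delta\subset(-W)\oplus N$ be the diagonal copy of $W$. Choose $X\subset N$ which maps isomorphically onto $W^*$ under $N\cong N^*\to W^*$. Then $Z=\Delta\oplus X$ is non-singular with lagrangian $\Delta$. Both $Z^\perp$ and $0\oplus W^\perp$ are complements of $\Delta$ in $\Delta^\perp$, so both are isometric to $\Delta^\perp/\Delta$.

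(ii) The automorphism $\svec{1&0\\1&1}$ pulls $\theta\oplus\delta$ back to $\svec{\theta+\delta&\delta\\\delta&\delta}\equiv\svec{\theta+\delta&\delta^+\\0&\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asythm}]
(i)$\Rightarrow$(ii). Let $(K,\psi)$ represent $x$ and put $\phi=\psi^+$. There is an asymmetric form $(M,\rho)$ with a lagrangian $L$ such that $\phi\oplus\rho$ has a lagrangian $L'$. Splitting the exact sequence of $L$, we may assume $M=L\oplus L^*$ and $\rho=\svec{0&1\\ *&*}$. Let $(j,B,d)\colon L'\to K\oplus L\oplus L^*$ be the inclusion. For a suitable $C\colon L'\to L$, the exact sequence of $L'$ reads
\begin{equation}\label{asyseq}
0\to L'\xrightarrow{(\phi j,\,d,\,C)}K^*\oplus L^*\oplus L\xrightarrow{(j^*\ B^*\ d^*)}L'^*\to0 .
\end{equation}
Consider the forms
\[ v=\left(L\oplus L',\ \theta=\mat{0&d\\0&j^*\psi j}\right),\qquad N=K\oplus H(L)\oplus H(L). \]
The two maps
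\[ w_1(l,y)=(jy;\ l,dy;\ By,0),\qquad w_2(l,y)=(jy;\ \eta Cy,0;\ l,dy) \]
are split isometric injections $v\to N$. An element $(n;l_1,\xi_1;l_2,\xi_2)$ is orthogonal to $W=\im w_1$ if and only if $\xi_1=0$ and $j^*\phi n+B^*\xi_2+\eta d^*l_1=0$. By \eqref{asyseq}, $W^\perp=\im w_2$. Lemma \ref{singlem}(i) now gives $(-v)\oplus N\cong v\oplus H$.

Next put $S=j^*\phi j$. By \eqref{asyseq}, $S=-B^*d-d^*C$. Since $S=\eta S^*$, the map $E=B+\eta C$ satisfies $E^*d+\eta d^*E=-2S$. So $\beta=\svec{-1&E\\0&1}$ pulls $\theta^+=\svec{0&d\\\eta d^*&S}$ back to $-\theta^+$. Hence $-v\cong(L\oplus L',\theta+\delta)$, where $\delta=-\beta^*\theta\beta-\theta$ has $\delta^+=0$. By Lemma \ref{singlem}(ii) the form $u=v\oplus(L\oplus L',\delta)$ satisfies $u\oplus N\cong u\oplus H$.

(ii)$\Rightarrow$(iii). Write $u=(G,\theta)$ and $\lambda=\theta^+$. We have $x\in I(\partial u)$, so $x$ also stabilizes the class of
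\[ \partial u\oplus(G^*\xleftarrow{-\eta\lambda}G\xrightarrow{1}G,-\theta). \]
The diagonal of $G\oplus G$ is an $h$-lagrangian of this preformation.

(iii)$\Rightarrow$(iv) is trivial.

(iv)$\Rightarrow$(i). Let $v$ be the form underlying $z$. Then $v\oplus K\cong v\oplus K'$, where $(K,\psi)$ represents $x$, $(K',\psi')$ is hyperbolic, and both modules are free. They have the same rank, so there is a module isomorphism $\alpha\colon K\to K'$.

We first improve the isometry. Let $N=\left(K\oplus K^*,\svec{\psi-\alpha^*\psi'\alpha&1\\0&0}\right)$. The map $y\mapsto(y,0,\alpha y)$ embeds $K$ isometrically in $N\oplus K'$. Call its image $K_0$ and the orthogonal complement $E$. Put $u=v\oplus K\oplus N$ and $V=u\oplus K'$. The orthogonal complement of $K_0$ in $V$ is
\[ v\oplus K\oplus E\cong v\oplus K'\oplus N\cong u . \]
Write $u=(G,\theta)$ and $\lambda=\theta^+$. We now have two isometries
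\[ (p,j)\colon V\to u\oplus K,\qquad (p',j')\colon V\to u\oplus K', \]
with $\ker p=K_0$ and the second one the identity. As $\alpha$ is invertible, $K_0$ is a module complement of $\ker j'$. Hence $p=fp'+kj'$ with $f$ an automorphism of $G$.

Let $\phi=\psi^+$ and $\phi'=\psi'^+$. On $K\oplus K'\oplus G\oplus G^*$ define an asymmetric form $\rho$ and a map $m$ from $V$ by
\[ \rho=\mat{\phi&0&0&0\\0&-\phi'&0&0\\0&0&0&1\\0&\eta k&\eta f&0},\qquad m=\mat{j\\j'\\p'\\\lambda(p-p')}. \]
Then $m$ is a split injection of half rank, and
\begin{align*}
m^*\rho m&=j^*\phi j-j'^*\phi'j'+p'^*\lambda(p-p')+(p-p')^*\lambda p\\
&=(p^*\lambda p+j^*\phi j)-(p'^*\lambda p'+j'^*\phi'j')=0 .
\end{align*}
So $\rho$ is metabolic. The sum of $\rho$ and $-(\phi\oplus-\phi')$ is metabolic as well, a lagrangian being the sum of $G$ and the diagonal copy of $K\oplus K'$. Thus $[\phi]=[\phi']=0$ in $LAsy^0(\Lambda)$.
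\end{proof}

\section{Asymmetric Signatures}\label{asysigsec}

\begin{cor}\label{asycor}\hfill
\begin{enumerate}
\item Let $z$ have a retraction $t$. The image $\sigma(z)\in LAsy^0(\Lambda)$ of $\omega(z,t)$ depends only on $[z]$. It vanishes if and only if $[z]+e$ is elementary for some elementary $e\in l_{2q+2}(\Lambda)$.
\item The signature $\omega(z,t)$ is independent of $t$ for all $z$ if and only if $L_{2q+2}(\Lambda)\to LAsy^0(\Lambda)$ is injective.
\end{enumerate}
\end{cor}
\begin{proof}
The invariance of $\sigma(z)$ and part (ii) follow at once from Theorems \ref{mainthm} and \ref{asythm}. Write $[z]=e_0+x$ with $e_0$ elementary and $x=\omega(z,t)$. If $\sigma(z)=0$, then $e+x=e$ for some elementary $e$, and $[z]+e=e_0+e$ is elementary. Conversely, if $e$ and $[z]+e$ are elementary, Proposition \ref{cylprop} shows that $x$ stabilizes $e_0+e$. Hence $\sigma(z)=0$.
\end{proof}

\begin{rem}\label{sixtrem}
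Sixt's asymmetric signatures are additive and vanish on elementary classes \cite[Theorem 4.5.3]{Sixt04}. On the boundary of a non-singular form they give its symmetrization \cite[Corollary 6.3.2]{Sixt04}. Applied to $z\oplus\partial(-K_t)$, these facts show that every flip-isomorphism of $z$ has asymmetric signature $\sigma(z)$.
\end{rem}

\chapter{Preformations over the Integers}\label{intchap}

{\bf In this chapter $\Lambda=\bZ$. The torsion subgroup of $A$ is $TA$, and $M_\bQ=M\otimes\bQ$.}

After two lemmas in {\bf Section \ref{twosec}}, we compute the monoid in {\bf Section \ref{diagsec}} and find its elementary elements in {\bf Section \ref{elemsec}}. {\bf Section \ref{decsec}} turns the criterion into a finite test. We use the classical fact that $L_{2q+2}(\bZ)$ is detected by the signature if $\eta=1$ and by the Arf invariant if $\eta=-1$.

\section{Two-Term Complexes}\label{twosec}

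A map $d\colon C_1\to C_0$ of f.g. free abelian groups has a {\bf linking pairing}
\[ \ell_d\colon T\coker d\times T\coker d^*\to\bQ/\bZ,\qquad([dx],[\xi])\mapsto\xi(x), \]
where $x\in(C_1)_\bQ$ and $dx\in C_0$. The Smith normal form shows that $\ell_d$ is perfect. It also shows that any two f.g. abelian groups with a perfect pairing of their torsion subgroups arise in this way. A chain map $(f_1,f_0)\colon d\to d'$ induces maps
\[ [f_0]\colon\coker d\to\coker d',\qquad[f_1^*]\colon\coker d'^*\to\coker d^* . \]
They form an {\bf adjoint pair}, i.e. $\ell_{d'}([f_0]x,y)=\ell_d(x,[f_1^*]y)$ for torsion elements $x,y$.

\begin{lem}\label{pairlem}
Homotopy classes of chain maps $d\to d'$ correspond bijectively to adjoint pairs.
\end{lem}
\begin{proof}
Both sides are additive in $d$ and $d'$. So we may assume that each complex is one of $0\to\bZ$, $\bZ\to0$ and $n\colon\bZ\to\bZ$ with $n>0$. If $d=(0\to\bZ)$, both sides are $\coker d'$. Dually, if $d'=(\bZ\to0)$, both are $\coker d^*$. In the remaining cases with $d=(\bZ\to0)$ or $d'=(0\to\bZ)$, both sides are zero. For $d=n$ and $d'=n'$ both are $\Hom(\bZ/n,\bZ/n')$.
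\end{proof}

\begin{lem}\label{reflem}
Let $(M,\psi)$ be a form and $N$ a f.g. free abelian group. Let $d\colon M\to N$ and $u\colon M\to N^*$ satisfy $d^*u=\psi^+$ and $\im u^*\subset\im d^*$. Assume that
\begin{itemize}
\item if $\eta=1$, then $\psi(x)(x)\in\bZ$ for all $x\in M_\bQ$ with $dx\in N$;
\item if $\eta=-1$, then $\psi(x)(x)$ is even for all $x\in M$ with $dx\in2N$.
\end{itemize}
Then there is $\chi\colon N\to N^*$ with $\chi^+d=u$ and $d^*\chi d\equiv\psi$.
\end{lem}
\begin{proof}
Lifting $u^*$ through $d^*$ gives $u=Yd$ for some $Y\colon N\to N^*$. Write $N=N_0\oplus N_1$ with $N_0=N\cap d(M_\bQ)$, and $Y=\svec{Y_0&*\\Y_1&*}$. From $d^*Yd=\psi^+$ we see that $Y_0$ is $\eta$-symmetric. If $\eta=1$ it is even by assumption. In both cases $Y_0=\chi_0^+$ for some $\chi_0$, and $\chi=\svec{\chi_0&0\\Y_1&0}$ satisfies $\chi^+d=u$.

The difference $\delta=\psi-d^*\chi d$ has $\delta^+=0$. If $\eta=1$, this implies $\delta\equiv0$. If $\eta=-1$, the class of $\delta$ is determined by the linear function $x\mapsto\delta(x)(x)\bmod2$. This function vanishes on $\ker(d\otimes\bZ/2)$, so it equals $\xi d\bmod 2$ for some $\xi\colon N\to\bZ$. Replace $\chi$ by $\chi+\xi^*\xi$, which leaves $\chi^+$ unchanged.
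\end{proof}

\section{Linking Diagrams}\label{diagsec}

\begin{defi}
A {\bf linking diagram} $D=(P\xrightarrow{i}A\xrightarrow{p}R,\ell,\beta,\nu)$ consists of
\begin{enumerate}
\item homomorphisms $i$ and $p$ of f.g. abelian groups, with $p$ surjective and no condition on $pi$;
\item perfect pairings $\ell\colon TP\times TR\to\bQ/\bZ$ and $\beta\colon TA\times TA\to\bQ/\bZ$ with $\beta(ix,y)=\ell(x,py)$, where $\beta$ is symmetric if $\eta=1$ and alternating if $\eta=-1$;
\item if $\eta=1$, a function $\nu\colon TA\to\bQ/\bZ$ with $\nu(nx)=n^2\nu(x)$ and $\nu(x+y)-\nu(x)-\nu(y)=\beta(x,y)$; if $\eta=-1$, an element $\nu\in A/2A$.
\end{enumerate}
An isomorphism of diagrams is a triple of group isomorphisms preserving all the data.

For $\eta=1$ a pair $(D,s)$ is {\bf admissible} if $s\in\bZ$ and
\[ \sum_{x\in TA}e^{2\pi\sqrt{-1}\,\nu(x)}=|TA|^{1/2}e^{2\pi\sqrt{-1}\,s/8}. \]
For $\eta=-1$ it is admissible if $s\in\bZ/2$, with $s=0$ whenever $\nu\ne0$. Admissible pairs are added componentwise, except that $s$ is set to zero when $\eta=-1$ and the sum has $\nu\ne0$.
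\end{defi}

The diagram $D(z)$ of a preformation is
\[ \coker\mu\xrightarrow{[\gamma^*]}\coker\lambda\xrightarrow{[1]}\coker\mu^*,\qquad\ell=\ell_\mu,\qquad\beta=\ell_\lambda . \]
Thus $(i,p)$ is the adjoint pair of $(1,\gamma^*)\colon\mu\to\lambda$.

If $\eta=1$, put $\nu([\lambda x])=\theta(x)(x)$ for $x\in G_\bQ$ with $\lambda x\in G^*$, and let $s(z)$ be the signature of $\lambda$. The pair $(D(z),s(z))$ is admissible by Milgram's formula \cite[Appendix 4]{MH73}, applied to $G/\ker\lambda$.

If $\eta=-1$, the function $x\mapsto\theta(x)(x)\bmod2$ is linear on $\ker(\lambda\otimes\bZ/2)$. The dual of this space is $A/2A$, and $\nu$ is the resulting element. If $\nu=0$, the function descends to a non-singular quadratic form on $(G/2G)/\ker(\lambda\otimes\bZ/2)$, and $s(z)$ is its Arf invariant. Otherwise $s(z)=0$.

These invariants are additive and are trivial on boundaries of hyperbolic forms. The next theorem extends to preformations the stable classification of even lattices by signature and discriminant form, see \cite{Wall72,Durfee,Nik79}.

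\begin{thm}\label{classthm}
The map $[z]\mapsto(D(z),s(z))$ is an isomorphism from $l_{2q+2}(\bZ)$ onto the monoid of isomorphism classes of admissible pairs.
\end{thm}

We first compute the stabilizers.

\begin{lem}\label{arflem}
If $\eta=-1$ and $\nu\ne0$, then $I(z)=L_{2q+2}(\bZ)=\bZ/2$. In all other cases $x\mapsto s([z]+x)$ is injective, and $I(z)=0$.
\end{lem}
\begin{proof}
The second statement follows from the additivity of $s$. For the first, choose $y\in G$ with $\lambda y\in2G^*$ and $\theta(y)(y)$ odd. Let $N=H(\bZ)$ with its standard basis $e_1,e_2$, and put $k(\xi)=\xi(y)(e_1+e_2)$. In the notation of Lemma \ref{complem}, $\chi(\xi)(\xi')=\xi(y)\xi'(y)$. So $\chi^+=0$ and $\lambda^*\chi\lambda\equiv0$.

That lemma therefore applies with $z'=z$ and $f,g,h$ the identity maps, and gives $[z]=[z]+[K]$. The form $K$ has a basis $(\pm y,e_1)$, $(\pm y,e_2)$. Both vectors have odd quadratic value, so $K$ has Arf invariant $1$.
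\end{proof}

\begin{proof}[Proof of Theorem \ref{classthm}]
\emph{Injectivity.} Let $(\alpha_P,\alpha_A,\alpha_R)\colon D(z)\to D(z')$ be an isomorphism, and let $s(z)=s(z')$. By Lemma \ref{pairlem} the adjoint pairs $(\alpha_A,\alpha_A^{-1})$ and $(\alpha_P,\alpha_R^{-1})$ are induced by chain equivalences
\[ (f,g^*)\colon\lambda\to\lambda',\qquad(f_1,h_1)\colon\mu\to\mu' . \]
The chain maps $(f,g^*\gamma^*)$ and $(f_1,\gamma'^*h_1)$ from $\mu$ to $\lambda'$ induce the same pair. So there is $\Delta\colon F^*\to G'$ with
\[ f-f_1=\Delta\mu,\qquad g^*\gamma^*-\gamma'^*h_1=\lambda'\Delta . \]
Put $h=h_1+\mu'\Delta$. Then $(f,h)\colon\mu\to\mu'$ is a chain equivalence and $\gamma'^*h=g^*\gamma^*$.

We apply Lemma \ref{reflem} to $\psi=\theta-f^*\theta'f$, $d=\lambda$ and $u=\eta(1-gf)$. The dual of $\lambda'f=g^*\lambda$ is $f^*\lambda'=\lambda g$, so $\psi^+=\lambda(1-gf)=d^*u$. Since $f^*g^*$ induces the identity of $A$, we have $\im u^*\subset\im d^*$. For $x$ as in the lemma, $\psi(x)(x)$ equals
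\[ \nu([\lambda x])-\nu'(\alpha_A[\lambda x])\in\bQ/\bZ\quad(\eta=1),\qquad(\nu-\alpha_A^{-1}\nu')(x)\in\bZ/2\quad(\eta=-1), \]
and this is zero. We obtain $\chi$ with $1-gf=\eta\chi^+\lambda$ and $\theta\equiv f^*\theta'f+\lambda^*\chi\lambda$.

Lemma \ref{complem}, with $N=H(G^*)$ and $k=\svec{1\\\chi}$, shows that $[z']=[z]+x$ for some $x\in L_{2q+2}(\bZ)$. Since $s(z)=s(z')$, Lemma \ref{arflem} gives $[z']=[z]$.

\emph{Surjectivity.} Let $(D,s)$ be admissible. We first realize $(A,\beta,\nu,s)$ by a form $(G,\theta)$. A zero form accounts for the free part of $A$.

If $\eta=1$, every non-singular quadratic form on a finite abelian group is the discriminant form of an even lattice \cite[Theorem 6]{Wall63}. By Milgram's formula the signature is congruent to $s$ modulo $8$, and we correct it by copies of $\pm E_8$.

If $\eta=-1$, the alternating pairing $\beta$ is a sum of standard pairings on groups $(\bZ/n)^2$, which are realized by the matrices $\svec{0&n\\-n&0}$. Adding a diagonal matrix to $\theta$ gives the required $\nu$. If necessary we then add a non-singular form of Arf invariant $1$.

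Next choose $d\colon C_1\to C_0$ realizing $(P,R,\ell)$, and a chain map $(f_1,f_0)\colon d\to\lambda$ inducing $(i,p)$. Since $p$ is onto, $C_1^*=\im f_1^*+\im d^*$. So $(f_1,d)\colon C_1\to G\oplus C_0$ is split injective. Replace $(G,\theta)$ by its sum with $H(C_0)$, and the chain map by
\[ (f_1,d,0)\colon C_1\to G\oplus C_0\oplus C_0^*,\qquad(f_0,0,\eta)\colon C_0\to G^*\oplus C_0^*\oplus C_0 . \]
This does not change the adjoint pair. We may thus assume that $G=C_1\oplus E$ with $f_1$ the inclusion.

Put $F^*=C_0\oplus E$, $\mu=d\oplus1$ and $\gamma^*=(f_0\ \ \lambda|E)$. Then $\gamma^*\mu=\lambda$, so we have a preformation $z$. The inclusion $d\to\mu$ is a chain equivalence whose composite with $(1,\gamma^*)$ is $(f_1,f_0)$. Hence $D(z)\cong D$.
\end{proof}

\section{The Elementary Elements}\label{elemsec}

\begin{defi}
A direct summand $L\subset A$ is {\bf isotropic} if $\beta$ vanishes on $TL\times TL$ and, in addition, $\nu|TL=0$ for $\eta=1$ and $\nu\in(L+2A)/2A$ for $\eta=-1$.
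\end{defi}

\begin{thm}\label{elemthm}
An element $[z]\in l_{2q+2}(\bZ)$ is elementary if and only if
\begin{enumerate}
\item the maps $[\mu^*]\colon\coker\gamma\to A$ and $[\gamma^*]\colon\coker\mu\to A$ are injective;
\item their images $A_\gamma$ and $A_\mu$ satisfy $A=A_\gamma\oplus L=A_\mu\oplus L$ for some isotropic $L$;
\item $s(z)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Necessity.} The conditions are unaffected by stabilization, so we may assume that $z$ has an $h$-lagrangian $j\colon U\to G$. Let $L\subset A$ be the image of $\ker j^*$, so that $A/L=U^*/j^*\lambda G$. By \eqref{hlag}, $j^*\mu^*\colon F\to U^*$ is onto and its kernel lies in $\gamma G$. Hence it induces an isomorphism $\coker\gamma\to A/L$. The dual sequence gives the same for $\coker\mu$. This proves (i) and the two decompositions.

Tensor with $\bQ$ or $\bZ/2$, which keeps \eqref{hlag} exact. If $x,y\in U^\perp=\ker j^*\lambda$, then $\gamma x=\gamma ju$ for some $u$, and so
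\[ \lambda(y)(x)=\mu(y)(\gamma x)=\lambda(y)(ju)=0 . \]
Thus $\lambda$ vanishes on $U^\perp$. It follows that the image of $U$ in the quotient by the radical is its own orthogonal complement. As $\theta$ vanishes on $U$, this gives (iii).

Every element of $TL$ is $[\lambda x]$ with $x\in U_\bQ^\perp$. So $\beta$ vanishes on $TL$, and for $\eta=1$ so does $\nu$. For $\eta=-1$ the functional $\nu$ is zero on $(U/2U)\cap\ker(\lambda\otimes\bZ/2)$. It therefore extends to a functional on $G/2G$ which is zero on $U/2U$. This extension lifts to $\ker j^*$, because $j$ is split injective. So $L$ is isotropic.

\emph{Sufficiency.} We construct a retraction. Since $\ker p=A_\gamma$, there is $\varphi\colon R\to A$ with image $L$ and $p\varphi=1$. There is also $\pi\colon A\to P$ with kernel $L$ and $\pi i=1$. For $x\in TA$ and $y\in TR$, both $x-i\pi x$ and $\varphi y$ lie in $TL$. Hence
\[ \beta(x,\varphi y)=\beta(i\pi x,\varphi y)=\ell(\pi x,y). \]
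By Lemma \ref{pairlem} there is a chain map $(c,a^*)\colon\lambda\to\mu$ with $[a^*]=\pi$ and $[c^*]=\varphi$. The composite $(c,a^*\gamma^*)\colon\mu\to\mu$ induces the identity pair. So there is $b\colon F^*\to G$ with $1-c=b\mu$ and $1-a^*\gamma^*=\mu b$. This is (R1). Condition (R3) holds because $\coker\gamma$ injects into $A$ and $A_\gamma\cap\ker\pi=0$.

For (R2) apply Lemma \ref{reflem} to $\psi=a^*\theta a$, $d=\mu^*$ and $u=ca$. By \eqref{chain}, $d^*u=a^*\lambda a=\psi^+$. Since $\pi\varphi=0$, we have $\im u^*\subset\im\mu$. Let $x$ be as in the lemma, and recall that $\lambda ax=\eta c^*\mu^*x$. If $\eta=1$, then $[\lambda ax]=\varphi[\mu^*x]\in TL$, so $\psi(x)(x)=\nu([\lambda ax])=0$ in $\bQ/\bZ$. If $\eta=-1$, then $\lambda ax\in2G^*$, and modulo $2$ we have $\psi(x)(x)=\nu(ax)=(\pi\nu)(x)=0$. The lemma provides $\chi$.

By Theorem \ref{mainthm}, $[z]=e+x$ with $e$ elementary and $x\in L_{2q+2}(\bZ)$. We have $s(e)=0=s(z)$, so $[z]=e$ by Lemma \ref{arflem}.
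\end{proof}

\section{A Finite Test}\label{decsec}

If $A$ is finite, there are only finitely many subgroups $L$ to try. In general we need the following lemma. It is a matrix version of the determinant invariant for generating tuples of abelian groups, compare \cite{DG99}.

\begin{lem}\label{detlem}
Let $X$ and $Y$ be integer matrices of sizes $r\times r$ and $n\times r$, and let $m\ge0$ be the greatest common divisor of the entries of $Y$. There is a matrix $Z$ with $X+ZY\in GL_r(\bZ)$ if and only if $\svec{X\\Y}$ is split injective and $\det X\equiv\pm1\pmod m$.
\end{lem}
\begin{proof}
Necessity is clear. For sufficiency use the Smith normal form, adding or deleting zero rows, to arrange that $Y$ is a square diagonal matrix with entries $m=m_1\mid m_2\mid\dots\mid m_r$. We are then free to change the $i$th column of $X$ modulo $m_i$. This settles $r\le1$.

If $r\ge2$, the last column of $X$ is unimodular modulo $m_r$, so it can be changed into a primitive vector. Multiplying $X$ on the left by an invertible matrix makes it the last basis vector. Now delete the last row and column of $X$ and of $Y$. The determinant condition persists. So does injectivity modulo each prime: if the prime does not divide $m_r$, the new $Y$ is invertible, and otherwise a kernel vector of the new matrices extends to one of the old. Induction completes the proof.
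\end{proof}

\begin{cor}\label{deccor}
There is an algorithm which decides from the matrices $\gamma,\mu,\theta$ whether $[z]\in l_{2q+2}(\bZ)$ is elementary.
\end{cor}
\begin{proof}
Linear algebra decides conditions (i) and (iii) of Theorem \ref{elemthm}. It also decides whether $A_\gamma$ and $A_\mu$ have equal rank and whether $A_\gamma$ has a complement $Q$. Assume all this holds. The complements of $A_\gamma$ are then the graphs $L_k$ of the maps $k\colon Q\to A_\gamma$.

The map $A_\mu\oplus L_k\to A$ is bijective if and only if it is bijective on torsion subgroups and on torsion-free quotients. The first of these conditions, and the isotropy of $L_k$, depend only on $k$ modulo $n\Hom(Q,A_\gamma)$, where $n=2|TA|$. List representatives $k_0$ of the finitely many classes which satisfy them.

On torsion-free quotients write $\svec{X\\Y}$ for the inclusion $A_\mu\to A_\gamma\oplus Q$. For $k=k_0+nk'$ the remaining condition is that $(X-k_0Y)-k'(nY)$ is invertible. Here $k'$ induces an arbitrary matrix, so Lemma \ref{detlem} decides whether a suitable $k'$ exists.
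\end{proof}

\begin{ex}\label{detex}
Let $q$ be arbitrary. For coprime integers $n,m$ define $z_{n,m}$ by
\[ F=G=\bZ^2,\qquad\gamma=\mat{1&0\\0&0},\qquad\mu=\mat{0&0\\n&m},\qquad\theta=0 . \]
Conditions (i) and (iii) of Theorem \ref{elemthm} hold, and $A=\bZ^2$, $A_\mu=\bZ(1,0)$, $A_\gamma=\bZ(n,m)$. Every direct summand of $A$ is isotropic. So $[z_{n,m}]$ is elementary if and only if $n\equiv\pm1\pmod m$.

In particular $[z_{0,1}]$ is elementary. So is $[z_{n,m}]+[z_{0,1}]$, by Lemma \ref{detlem} with $X=\svec{n&0\\0&0}$ and $Y=\svec{m&0\\0&1}$. By the facts quoted in Remark \ref{sixtrem}, all asymmetric signatures of $z_{n,m}$ therefore vanish.

For $z_{3,8}$ the matrices
\[ \alpha=\mat{0&1\\\epsilon&0},\qquad\beta=\mat{3&8\\-1&-3} \]
satisfy $\alpha\gamma=\epsilon\mu\beta$ and $\alpha^{-*}\mu=\gamma\beta$. They form a strong flip-isomorphism with $\alpha$ hyperbolic and $\beta^2=1$, as \cite[Corollary 3.1.3]{Sixt04} requires of an elementary preformation. The signature or Arf invariant is zero as well. Nevertheless $[z_{3,8}]$ is not elementary, since $3\not\equiv\pm1\pmod8$.
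\end{ex}

\backmatter
\begin{thebibliography}{CCPS21}

\bibitem[CCPS21]{CCPS} A. Conway, D. Crowley, M. Powell and J. Sixt, \emph{Stably diffeomorphic manifolds and the realisation of modified surgery obstructions}, arXiv:2109.05632.

\bibitem[CS11]{CS11} D. Crowley and J. Sixt, \emph{Stably diffeomorphic manifolds and $l_{2q+1}(\bZ[\pi])$}, Forum Math. 23 (2011), 483--538.

\bibitem[DG99]{DG99} P. Diaconis and R. Graham, \emph{The graph of generating sets of an abelian group}, Colloq. Math. 80 (1999), 31--38.

\bibitem[Dur77]{Durfee} A. Durfee, \emph{Bilinear and quadratic forms on torsion modules}, Adv. Math. 25 (1977), 133--164.

\bibitem[Goh26]{Goh} A. Goh, \emph{$h$-cobordisms between $1$-connected manifolds with boundary}, arXiv:2610.22305.

\bibitem[Kre99]{Kreck99} M. Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999), 707--754.

\bibitem[Kre18]{Kreck18} M. Kreck, \emph{On the classification of $1$-connected $7$-manifolds with torsion free second homology}, arXiv:1805.02391.

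\bibitem[MH73]{MH73} J. Milnor and D. Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem[Nag24]{Nagy} C. Nagy, \emph{Extended surgery theory for simply-connected $4k$-manifolds}, arXiv:2402.13394.

\bibitem[Nik79]{Nik79} V. V. Nikulin, \emph{Integer symmetric bilinear forms and some of their geometric applications}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979), 111--177.

\bibitem[Qui79]{Quinn79} F. Quinn, \emph{Open book decompositions, and the bordism of automorphisms}, Topology 18 (1979), 55--73.

\bibitem[Ran80]{Ran80} A. Ranicki, \emph{The algebraic theory of surgery I. Foundations}, Proc. London Math. Soc. 40 (1980), 87--192.

\bibitem[Ran98]{Ran98} A. Ranicki, \emph{High-dimensional knot theory}, Springer, 1998.

\bibitem[Rot52]{Roth} W. E. Roth, \emph{The equations $AX-YB=C$ and $AX-XB=C$ in matrices}, Proc. Amer. Math. Soc. 3 (1952), 392--396.

\bibitem[Six04]{Sixt04} J. Sixt, \emph{The algebraic theory of Kreck surgery}, arXiv:math/0404383.

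\bibitem[Six07]{Sixt07} J. Sixt, \emph{Even-dimensional $l$-monoids and $L$-theory}, Algebr. Geom. Topol. 7 (2007), 479--515.

\bibitem[Wal63]{Wall63} C. T. C. Wall, \emph{Quadratic forms on finite groups, and related topics}, Topology 2 (1963), 281--298.

\bibitem[Wal72]{Wall72} C. T. C. Wall, \emph{Quadratic forms on finite groups II}, Bull. London Math. Soc. 4 (1972), 156--160.

\bibitem[Wal99]{Wall99} C. T. C. Wall, \emph{Surgery on compact manifolds}, second edition, Amer. Math. Soc., 1999.

\bibitem[Win73]{Win73} H. E. Winkelnkemper, \emph{Manifolds as open books}, Bull. Amer. Math. Soc. 79 (1973), 45--51.

\bibitem[Xu26]{Xu} F. Xu, \emph{On the simplest simply connected rational homology $7$-spheres that are not $2$-connected}, arXiv:2603.18661.

\end{thebibliography}
\end{document}
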